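\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{nota}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Orbit equivalence via free abelian groups]{Orbit equivalence of minimal homeomorphisms, via free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Giordano--Putnam--Skau theorem that invariant measures classify minimal homeomorphisms of the Cantor space up to orbit equivalence. We show that the orbits of any such homeomorphism can be broken along a Cantor set so that the resulting dimension group is free abelian. This group, with its pairing with the invariant measures, then depends only on those measures, and one application of a pointed version of Krieger's theorem finishes the proof. The classification of minimal ample groups follows.
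\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the Cantor space. A countable group $\Gamma\le\Homeo(X)$ is \emph{minimal} if each of its orbits is dense. We write $R_\Gamma$ for its orbit equivalence relation and $M(\Gamma)$ for its set of invariant Borel probability measures; for the group generated by one homeomorphism $\varphi$ we write $R_\varphi$ and $M(\varphi)$. Two equivalence relations $R,S$ on $X$ are \emph{isomorphic} if $(g\times g)(R)=S$ for some $g\in\Homeo(X)$, an equality that we shorten to $g(R)=S$. Two groups, or two homeomorphisms, are \emph{orbit equivalent} if their orbit relations are isomorphic. Our subject is the following classification theorem.

\begin{theoremA}[Giordano--Putnam--Skau {\cite[Theorem~2.2]{GPS95}}]
Two minimal homeomorphisms $\varphi,\psi$ of $X$ are orbit equivalent if and only if $g_*M(\varphi)=M(\psi)$ for some $g\in\Homeo(X)$.
\end{theoremA}

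It has a companion for locally finite groups. In Krieger's terminology \cite{Kri}, a group $\Gamma\le\Homeo(X)$ is \emph{ample} if it is countable and locally finite, each of its elements has a clopen set of fixed points, and it contains every homeomorphism that agrees locally with elements of $\Gamma$.

\begin{theoremB}[Giordano--Putnam--Skau {\cite[Theorem~2.3]{GPS95}}]
Two minimal ample groups $\Gamma,\Lambda$ are orbit equivalent if and only if $g_*M(\Gamma)=M(\Lambda)$ for some $g\in\Homeo(X)$.
\end{theoremB}

In both statements the difficulty is to produce an orbit equivalence from the measures. The original argument relies on homological algebra. Hamachi, Keane and Yuasa \cite{HKY} found a long dynamical proof by finitary methods. Putnam \cite{Put10,Put18} gave a proof based on the structure of dimension groups and on an absorption theorem, which says that suitable small enlargements of an orbit relation do not change its isomorphism type (see \cite{GPS04,Mat}). Melleray and Robert \cite{MR} combined a pointed version of a theorem of Krieger with a cutting-and-stacking construction of saturated ample groups and an absorption theorem. Melleray \cite{Mel} later found a gap in that proof and repaired it by giving a dynamical proof of Matui's stronger absorption theorem \cite{Mat}.

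Our proof of Theorem~A needs no absorption theorem, no saturated group, no computation of extensions and no structure theory of dimension groups. Given a closed set $Y$ that meets each $\varphi$-orbit at most once, break the orbit of every $y\in Y$ between $\varphi^{-1}(y)$ and $y$. This gives a relation $R_Y$, with an associated abelian group $H_Y$. There are three steps.
\begin{enumerate}
\item One can choose for $Y$ a Cantor set such that $H_Y$ is \emph{free} (Proposition~\ref{p:free}). It suffices to arrange, at each stage of a sequence of Kakutani--Rokhlin partitions, that every old column is the difference of two new ones.
\item Integration maps $H_Y$ onto a torsion-free group that depends only on $M(\varphi)$, with kernel of infinite rank. Such a presentation by a countable free abelian group is unique up to isomorphism (Lemma~\ref{l:erdos}). So if $M(\varphi)=M(\psi)$ and $Z$ is chosen for $\psi$ in the same way, then $H_Y\cong H_Z$.
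\item By the pointed Krieger theorem (Theorem~\ref{t:krieger}), $R_Y$ and $R_Z$ are then isomorphic by a homeomorphism that matches the pairs of loose ends. That homeomorphism sends $R_\varphi$ to $R_\psi$.
\end{enumerate}

The new ingredient is the first step, together with the observation that it makes the second one available; we have not found it in the literature. The rest has well-established sources. The group $H_Y$ is the $K_0$-group of Putnam's orbit-breaking algebra \cite{Put89}, and the plan of comparing two systems through their broken relations goes back to \cite{GPS95}. Lemma~\ref{l:erdos} is a form of a theorem of J.~Erd\H{o}s \cite{Erd}. Theorem~\ref{t:krieger} is a variant of \cite[Theorem~3.11]{MR}, which extends \cite[Theorem~3.5]{Kri} and is close to \cite[Lemma~4.15]{GPS04}; we prove it by the same back-and-forth method. None of these results is assumed below: all that we need from them is proved here.

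Section~\ref{s:background} sets up Kakutani--Rokhlin partitions and the group $H_Y$. Section~\ref{s:krieger} contains the third step and Section~\ref{s:free} the first two. Theorem~A is proved in Section~\ref{s:homeos}, and Theorem~B is derived from it in Section~\ref{s:ample}.

\section{Background and terminology}\label{s:background}

We fix a compatible metric $d$ on $X$. Clopen partitions are finite, and their elements, called \emph{atoms}, are nonempty.

\subsection{Invariant measures}
The easy half of both theorems is the following standard fact.

\begin{lemma}\label{l:easy}
If $\Gamma,\Lambda\le\Homeo(X)$ are countable and $g\in\Homeo(X)$ satisfies $g(R_\Gamma)=R_\Lambda$, then $g_*M(\Gamma)=M(\Lambda)$.
\end{lemma}

\begin{proof}
After conjugating, we may assume $g=\id$. Given $\lambda\in\Lambda$, write $X$ as a disjoint union of Borel sets $X_\gamma$, $\gamma\in\Gamma$, with $\lambda=\gamma$ on $X_\gamma$. For $\mu\in M(\Gamma)$ and $A$ Borel we get $\mu(\lambda A)=\sum_\gamma\mu(\gamma(A\cap X_\gamma))=\mu(A)$. Hence $M(\Gamma)\subseteq M(\Lambda)$, and the situation is symmetric.
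\end{proof}

For the rest of this section $\varphi$ is a minimal homeomorphism. It has no periodic points, and $X$ is covered by finitely many translates of any nonempty clopen set $A$. In particular $\mu(A)>0$ for all $\mu\in M(\varphi)$.

\subsection{Kakutani--Rokhlin partitions}
Let $B$ be a nonempty clopen set. The first return time to $B$ is finite and locally constant. Choose a clopen partition $B=C_1\sqcup\dots\sqcup C_k$ such that this time has a constant value $n_i$ on each $C_i$. The sets $\varphi^j(C_i)$, $0\le j<n_i$, then form a clopen partition of $X$, called a \emph{Kakutani--Rokhlin partition} (KR partition) with \emph{base} $B$. The family $(\varphi^j(C_i))_{0\le j<n_i}$ is a \emph{column}, with \emph{bottom} $C_i$ and \emph{height} $n_i$. By \emph{subdividing}, that is, by partitioning the $C_i$ further, we can make the atoms as small as we like without changing the base.

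If $f\in C(X,\Z)$ is constant on each atom and $c$ is a column, we denote by $f(c)$ the sum of the values of $f$ on the atoms of $c$.

\subsection{Breaking orbits}
\begin{defn}
A nonempty closed set $Y\subseteq X$ is \emph{sparse} if it meets each $\varphi$-orbit at most once. For such a set, $R_Y$ is the equivalence relation generated by the pairs $(\varphi^{-1}(x),x)$ with $x\notin Y$, and
\[H_Y=C(X,\Z)\big/\{u\circ\varphi-u : u\in C(X,\Z),\ u|_Y=0\}.\]
\end{defn}

The classes of $R_Y$ are the orbits that miss $Y$ and, for $y\in Y$, the half-orbits $\{\varphi^n(y):n\ge0\}$ and $\{\varphi^n(y):n<0\}$.

The group $H_Y$ is countable. We write $[f]$ for the class of $f$ in $H_Y$, and $[A]$ for $[1_A]$. Integration defines a homomorphism
\[q_Y\colon H_Y\to\R^{M(\varphi)},\qquad q_Y([f])(\mu)=\int f\,d\mu .\]
An element $a\in H_Y$ is \emph{positive} if $q_Y(a)(\mu)>0$ for all $\mu\in M(\varphi)$. The class of a nonempty clopen set is positive.

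Once $Y$ is fixed, we say that a property holds for all \emph{sufficiently fine} KR partitions if there are a neighborhood $U$ of $Y$ and an $\varepsilon>0$ such that it holds whenever the base $B$ satisfies $Y\subseteq B\subseteq U$ and the atoms have diameter less than $\varepsilon$. For instance, a given $f\in C(X,\Z)$ is constant on the atoms of all sufficiently fine KR partitions.

\begin{lemma}\label{l:sums}
Let $Y$ be sparse and $f\in C(X,\Z)$.
\begin{enumerate}
\item[(a)] If $f$ is constant on the atoms of a KR partition whose base contains $Y$, and $f(c)=0$ for each of its columns $c$, then $[f]=0$.
\item[(b)] If $[f]=0$, then $f(c)=0$ for each column $c$ of every sufficiently fine KR partition.
\item[(c)] If $[f]$ is positive, then $f(c)\ge1$ for each column $c$ of every sufficiently fine KR partition.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in C_i$ and $0\le j<n_i$, put $u(\varphi^j(x))=\sum_{0\le l<j}f(\varphi^l(x))$. Then $u$ is continuous, vanishes on the base, and satisfies $u\circ\varphi-u=f$.

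(b) Write $f=u\circ\varphi-u$ with $u|_Y=0$. If the base lies in the clopen set $u^{-1}(0)$, the sum over each column telescopes to $0$.

(c) The argument is that of Glasner and Weiss \cite{GW}. There is an $N$ such that $f$ has positive sum over every orbit segment of length at least $N$. Otherwise, a weak$^*$ cluster point of the uniform measures on longer and longer segments with nonpositive sum would be a $\mu\in M(\varphi)$ with $\int f\,d\mu\le0$. The closed sets $Y,\varphi(Y),\dots,\varphi^N(Y)$ are pairwise disjoint, so the same holds with $Y$ replaced by some neighborhood $U$ of it. If the base lies in $U$, all heights exceed $N$.
\end{proof}

\begin{lemma}\label{l:rank}
If $Y$ is sparse and infinite, then $\ker q_Y$ has infinite rank.
\end{lemma}

\begin{proof}
Take pairwise disjoint clopen sets $U_1,U_2,\dots$ that all meet $Y$. The elements $[1_{U_i}\circ\varphi-1_{U_i}]$ belong to $\ker q_Y$; we check that they are independent. Suppose that $u=\sum_{i\le n}m_i1_{U_i}$ and $[u\circ\varphi-u]=0$. Then $u-v$ is $\varphi$-invariant, hence constant, for some $v\in C(X,\Z)$ vanishing on $Y$. So $u$ is constant on $Y$. As it vanishes on $U_{n+1}$, every $m_i$ is $0$.
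\end{proof}

\section{Unit systems and a pointed Krieger theorem}\label{s:krieger}

\subsection{Unit systems}
In this subsection we fix a minimal homeomorphism $\varphi$, a sparse set $Y$, and a closed set $K$ that meets each $R_Y$-class at most once.

\begin{defn}
A \emph{move} is a homeomorphism $s$ between clopen sets which has the form $s(x)=\varphi^{k(x)}(x)$, with $k$ continuous, and whose graph is contained in $R_Y$.

A \emph{unit system} is a clopen partition $\mcA$ of $X$ whose atoms are grouped into \emph{columns}, together with a move $s_{A'A}\colon A\to A'$ for each pair of atoms $A,A'$ in the same column, such that $s_{A''A'}\circ s_{A'A}=s_{A''A}$. We call these maps the \emph{moves of $\mcA$}. The system is \emph{$K$-compatible} if at most one atom in each column meets $K$.

A unit system $\mcA'$ \emph{refines} $\mcA$ if it does so as a partition, and the restriction of any move of $\mcA$ to any atom of $\mcA'$ in its domain is a move of $\mcA'$.
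\end{defn}

Inverses, compositions and restrictions to clopen sets of moves are again moves.

A KR partition whose base contains $Y$ is a unit system, its moves being the powers of $\varphi$ that go up or down within a column. It can be made $K$-compatible by subdividing. Indeed, for each $i$ the closed sets $C_i\cap\varphi^{-j}(K)$, $0\le j<n_i$, are pairwise disjoint, so $C_i$ splits into clopen pieces that each meet at most one of them.

\begin{lemma}\label{l:moves}
\leavevmode
\begin{enumerate}
\item[(a)] Any unit system is refined by all sufficiently fine KR partitions.
\item[(b)] Any pair in $R_Y$ lies in the graph of a move of every sufficiently fine KR partition.
\item[(c)] There is a move from a clopen set $A$ onto a clopen set $A'$ if and only if $[A]=[A']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a compact set and $k$ an integer such that $(x,\varphi^k(x))\in R_Y$ for all $x\in E$. The compact set $\bigcup\{\varphi^j(E):\min(0,k)<j\le\max(0,k)\}$ misses $Y$, so it misses the base of every sufficiently fine KR partition. In such a partition, $\varphi^k$ restricts to a move of the partition on each atom that meets $E$.

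Taking for $E$ a single point gives (b). Taking for $E$ the level sets of the exponent of a move $s$ shows that, in every sufficiently fine KR partition, $s$ is a union of moves of that partition. This gives (a). It also shows that the domain and range of $s$ have equally many atoms in each column, so that they have the same class by Lemma~\ref{l:sums}(a). Conversely, if $[A]=[A']$, then by Lemma~\ref{l:sums}(b) the sets $A$ and $A'$ have equally many atoms in each column of some KR partition whose base contains $Y$. Pairing off these atoms defines a move from $A$ onto $A'$.
\end{proof}

\begin{lemma}\label{l:split}
Let $V$ be clopen. Suppose that $[V]=a_1+\dots+a_r$ with each $a_i$ positive, and that $V\cap K=K_1\sqcup\dots\sqcup K_r$ with each $K_i$ closed (possibly empty). Then there is a clopen partition $V=V_1\sqcup\dots\sqcup V_r$ with $[V_i]=a_i$ and $V_i\cap K=K_i$ for all $i$.
\end{lemma}

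\begin{proof}
Write $a_i=[f_i]$ and take a sufficiently fine $K$-compatible KR partition. Then $V$ is a union of atoms, no atom meets two of the $K_i$, and by Lemma~\ref{l:sums} every column $c$ satisfies
\[1_V(c)=f_1(c)+\dots+f_r(c),\qquad f_i(c)\ge1\ \text{ for all } i.\]
Distribute the atoms of $c$ contained in $V$ among $V_1,\dots,V_r$, giving $f_i(c)$ of them to $V_i$. At most one of these atoms meets $K$; if it meets $K_i$, we make sure that it goes to $V_i$. Then $V_i\cap K=K_i$, and $[V_i]=a_i$ by Lemma~\ref{l:sums}(a).
\end{proof}

\subsection{The back-and-forth argument}
\begin{nota}
In this subsection $\varphi,\psi$ are minimal homeomorphisms with $M(\varphi)=M(\psi)$, the set $Y$ is sparse for $\varphi$, and $Z$ is sparse for $\psi$. The objects $R_Z,H_Z,q_Z$ are defined using $\psi$. We assume given a group isomorphism $\theta\colon H_Y\to H_Z$ such that
\begin{equation}\label{e:theta}
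\theta([X])=[X]\qquad\text{and}\qquad q_Z\circ\theta=q_Y .
\end{equation}
In particular $\theta$ and $\theta^{-1}$ preserve positivity.
\end{nota}

\begin{theorem}\label{t:krieger}
Let $K$ and $L$ be closed sets that meet each class of $R_Y$, respectively of $R_Z$, at most once. Then every homeomorphism $h\colon K\to L$ extends to some $g\in\Homeo(X)$ with $g(R_Y)=R_Z$.
\end{theorem}

We fix $K,L,h$, and describe the finite approximations to $g$.

\begin{defn}
Let $\mcA$ be a $K$-compatible unit system for $R_Y$, and $\mcB$ an $L$-compatible unit system for $R_Z$. A \emph{matching} is a bijection $\Phi\colon\mcA\to\mcB$ that sends columns onto columns and satisfies, for every atom $A$,
\begin{equation}\label{e:match}
[\Phi(A)]=\theta([A])\qquad\text{and}\qquad\Phi(A)\cap L=h(A\cap K).
\end{equation}
If $s\colon A\to A'$ is a move of $\mcA$, we denote by $s^\Phi$ the move of $\mcB$ from $\Phi(A)$ to $\Phi(A')$.

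A matching $\Phi'\colon\mcA'\to\mcB'$ \emph{extends} $\Phi$ if $\mcA'$ refines $\mcA$, $\mcB'$ refines $\mcB$, and for each move $s\colon A\to A'$ of $\mcA$ and each atom $E\subseteq A$ of $\mcA'$,
\begin{equation}\label{e:extend}
\Phi'(E)\subseteq\Phi(A)\qquad\text{and}\qquad\Phi'(s(E))=s^\Phi(\Phi'(E)).
\end{equation}
\end{defn}

In that case $(s|_E)^{\Phi'}$ is a restriction of $s^\Phi$, so extension is transitive. These definitions are also unchanged if we exchange the two sides and invert $\theta$, $h$, $\Phi$ and $\Phi'$.

\begin{lemma}\label{l:extend}
Let $\Phi\colon\mcA\to\mcB$ be a matching, and $\mcA'$ a $K$-compatible unit system refining $\mcA$. Then $\Phi$ extends to a matching $\Phi'\colon\mcA'\to\mcB'$ for some $\mcB'$.
\end{lemma}

\begin{proof}
In each column of $\mcA$ choose a \emph{leading} atom, in such a way that the other atoms miss $K$. Their images under $\Phi$ then miss $L$. Let $A$ be a leading atom and $E_1,\dots,E_r$ the atoms of $\mcA'$ contained in it. Lemma~\ref{l:split}, applied to $\psi,Z,L$, gives a clopen partition $\Phi(A)=V_1\sqcup\dots\sqcup V_r$ with
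\[[V_i]=\theta([E_i])\qquad\text{and}\qquad V_i\cap L=h(E_i\cap K).\]
For each move $s$ of $\mcA$ with domain $A$, put $\Phi'(s(E_i))=s^\Phi(V_i)$.

Doing this for all leading atoms defines a bijection $\Phi'$ from $\mcA'$ onto a clopen partition $\mcB'$ of $X$, and \eqref{e:extend} holds by construction. The first equality in \eqref{e:match} holds for $\Phi'$ because moves preserve classes. The second holds for the $E_i$ by the choice of the $V_i$, and for all other atoms because both sides are empty. We define the columns of $\mcB'$ to be the images of those of $\mcA'$; each has at most one atom meeting $L$.

It remains to define the moves of $\mcB'$. Fix a column $c$ of $\mcA'$, and let $F_1,\dots,F_m$ be those of its atoms that lie in leading atoms of $\mcA$. They have the same class, hence so do their images, and Lemma~\ref{l:moves}(c) provides moves $t_j\colon\Phi'(F_1)\to\Phi'(F_j)$. Each $E\in c$ can be written uniquely as $s(F_j)$ with $s$ a move of $\mcA$. Put
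\[t_E=s^\Phi\circ t_j\colon\Phi'(F_1)\to\Phi'(E),\]
and take $t_{E'}\circ t_E^{-1}$ as the move from $\Phi'(E)$ to $\Phi'(E')$. This makes $\mcB'$ a unit system. When $E=s(F_j)$ and $E'=s'(F_j)$ with the same $j$, this move is the restriction of $(s'\circ s^{-1})^\Phi$ to $\Phi'(E)$. Hence $\mcB'$ refines $\mcB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:krieger}]
Start from the trivial matching $\Phi_0\colon\{X\}\to\{X\}$ and apply Lemma~\ref{l:extend} alternately on the two sides. By Lemma~\ref{l:moves}(a), we can obtain in this way matchings $\Phi_n\colon\mcA_n\to\mcB_n$, each extending the previous ones, such that:
\begin{itemize}
\item for odd $n$, the $\mcA_n$ are KR partitions for $\varphi$ whose bases decrease to $Y$;
\item for even $n$, the $\mcB_n$ are KR partitions for $\psi$ whose bases decrease to $Z$;
\item the diameters of the atoms of $\mcA_n$ and $\mcB_n$ tend to $0$ uniformly.
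\end{itemize}
The $\Phi_n$ define an automorphism of the Boolean algebra of clopen sets. So there is $g\in\Homeo(X)$ with $g(A)=\Phi_n(A)$ for all $n$ and all $A\in\mcA_n$. For $x\in K$, the points $g(x)$ and $h(x)$ lie in the same atom of $\mcB_n$ for every $n$, by \eqref{e:match}; thus $g$ extends $h$.

Let $s$ be a move of $\mcA_n$. By \eqref{e:extend}, $g(s(E))=s^{\Phi_n}(g(E))$ for every $m\ge n$ and every atom $E$ of $\mcA_m$ in the domain of $s$. Hence $g\circ s=s^{\Phi_n}\circ g$ on that domain. Lemma~\ref{l:moves}(b) now gives $g(R_Y)\subseteq R_Z$, and the reverse inclusion follows by symmetry.
\end{proof}

The theorem lets us glue broken orbits back together on both sides at once.

\begin{cor}\label{c:glue}
Let $Y_0\subseteq Y$ and $Z_0\subseteq Z$ be homeomorphic closed sets. The equivalence relation generated by $R_Y$ and the pairs $(\varphi^{-1}(y),y)$, $y\in Y_0$, is isomorphic to the one generated by $R_Z$ and the pairs $(\psi^{-1}(z),z)$, $z\in Z_0$.
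\end{cor}

\begin{proof}
The closed sets $K=Y_0\sqcup\varphi^{-1}(Y_0)$ and $L=Z_0\sqcup\psi^{-1}(Z_0)$ meet each class of $R_Y$, respectively of $R_Z$, at most once. Take a homeomorphism $h\colon Y_0\to Z_0$, extend it to $K$ by $h(\varphi^{-1}(y))=\psi^{-1}(h(y))$, and apply Theorem~\ref{t:krieger}.
\end{proof}

\section{Free dimension groups}\label{s:free}

\subsection{Choosing where to break}
We fix a minimal homeomorphism $\varphi$. The following proposition is the key to our proof.

\begin{prop}\label{p:free}
There is a sparse set $Y$, homeomorphic to the Cantor space, such that $H_Y$ is a free abelian group with a basis containing $[X]$.
\end{prop}

Let $\mcP$ be a KR partition with base $B$, columns $c_1,\dots,c_k$ and bottoms $C_1,\dots,C_k$. Let $\mcP'$ be a KR partition that is finer than $\mcP$ as a partition and whose base is contained in $B$. Each column $c'$ of $\mcP'$ consists of successive complete passages through columns of $\mcP$. We record them in the vector $v(c')\in\Z^k$ whose $i$-th coordinate is the number of atoms of $c'$ contained in $C_i$. For $f$ constant on the atoms of $\mcP$, we then have
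\begin{equation}\label{e:passages}
f(c')=\sum_{i=1}^k v(c')_i\,f(c_i).
\end{equation}

\begin{lemma}\label{l:difference}
Given $\mcP$ and $N\ge1$, one can choose $\mcP'$ as above so that:
\begin{enumerate}
\item[(i)] its columns have height at least $N$ and its atoms have diameter at most $1/N$;
\item[(ii)] each $C_i$ contains at least two bottoms of $\mcP'$;
\item[(iii)] the vectors $v(c')$ generate the group $\Z^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\colon B\to B$ be the first return map, a homeomorphism without periodic points. For each $i$, pick $x_i,y_i\in C_i$ so close together that, for each $j\le N$ with $j\ge 0$, the points $T^j(x_i)$ and $T^j(y_i)$ lie in the same bottom of $\mcP$. Orbits are countable and nonempty open sets are not, so we can take these $2k$ points in distinct orbits. Consider the finite set
\[F=\{x_i,\ T^{N+1}(x_i),\ T(y_i),\ T^{N+1}(y_i) : 1\le i\le k\}.\]
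We have $F\cap T^j(F)=\emptyset$ for $0<j<N$. Choose a clopen set $B'$ with $F\subseteq B'\subseteq B$, so small that $B'\cap T^j(B')=\emptyset$ for $0<j<N$, and that $B'$ contains none of the points $T^j(x_i)$ with $1\le j\le N$ or $T^j(y_i)$ with $2\le j\le N$.

Take a KR partition $\mcP'$ with base $B'$. Its heights are at least $N$, and $B'$ meets every $C_i$. After subdividing, it is finer than $\mcP$ and satisfies (i) and (ii).

Let $c'$ and $c''$ be the columns of $\mcP'$ whose bottoms contain $x_i$ and $T(y_i)$. Before they return to $B'$, the orbits of these two points visit $B$ exactly at
\[x_i,T(x_i),\dots,T^N(x_i)\qquad\text{and}\qquad T(y_i),\dots,T^N(y_i)\]
respectively. Hence $v(c')-v(c'')$ is the $i$-th standard basis vector of $\Z^k$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:free}]
Let $\mcP_0=\{X\}$, a KR partition with one column of height $1$. For $n\ge1$, obtain $\mcP_n$ from $\mcP_{n-1}$ by Lemma~\ref{l:difference} with $N=n$. Let $Y$ be the intersection of the bases. It is sparse because the heights tend to infinity. By (ii) and compactness, each bottom of each $\mcP_n$ contains at least two points of $Y$. So $Y$ has no isolated point, and is a Cantor set.

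Let $k_n$ be the number of columns of $\mcP_n$. For $f$ constant on the atoms of $\mcP_n$, let $\Sigma_nf\in\Z^{k_n}$ be the vector of its column sums; every vector of $\Z^{k_n}$ arises in this way. Let $H_n\le H_Y$ be the group of classes of such functions. Then $H_Y$ is the increasing union of the $H_n$.

By \eqref{e:passages}, $\Sigma_{n+1}f=M_n\Sigma_nf$, where $M_n$ is the matrix whose rows are the vectors $v(c')$ for the columns $c'$ of $\mcP_{n+1}$. By (iii), $M_n$ has a left inverse with integer entries. In particular all the $M_n$ are injective, so Lemma~\ref{l:sums}(a),(b) shows that $[f]=0$ if and only if $\Sigma_nf=0$.

Thus $\Sigma_n$ identifies $H_n$ with $\Z^{k_n}$, and the inclusion $H_n\le H_{n+1}$ with $M_n$. Since $M_n$ has a left inverse, $H_n$ is a direct summand of $H_{n+1}$, and any basis of $H_n$ extends to a basis of $H_{n+1}$. Starting from the basis $\{[X]\}$ of $H_0$, we obtain a basis of $H_Y$.
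\end{proof}

\subsection{Uniqueness of free presentations}
The next lemma is the countable case of a theorem of Erd\H{o}s \cite{Erd}, with a marked basis element added.

\begin{lemma}\label{l:erdos}
Let $H,H'$ be countable free abelian groups and $D$ a torsion-free abelian group. Let $q\colon H\to D$ and $q'\colon H'\to D$ be surjective homomorphisms whose kernels have infinite rank. Suppose that $e$ and $e'$ belong to bases of $H$ and $H'$, and that $q(e)=q'(e')$. Then there is an isomorphism $\theta\colon H\to H'$ with $\theta(e)=e'$ and $q'\circ\theta=q$.
\end{lemma}

\begin{proof}
Consider the isomorphisms $\theta\colon A\to A'$ between finitely generated direct summands of $H$ and $H'$ that satisfy $q'\circ\theta=q|_A$. One of them is given by $e\mapsto e'$. By back-and-forth, it suffices to extend any such $\theta$ to another one whose domain contains a given $a\in H$. Both $A$ and $a$ lie in the span of finitely many basis vectors of $H$, and $A$ has a free complement of finite rank in that span. So it is enough to extend $\theta$ to a direct summand of the form $A\oplus\Z b$.

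Pick $b_0\in H'$ with $q'(b_0)=q(b)$. Write $H'=F\oplus G$, where $F$ is spanned by finitely many vectors of a basis and contains $A'$ and $b_0$, and $G$ is spanned by the remaining ones. Since $\ker q'$ has infinite rank, it contains a nonzero $w\in G$. Since $D$ is torsion-free, we may divide $w$ by the greatest common divisor of its coordinates and remain in $\ker q'$. There is then a homomorphism $\lambda\colon H'\to\Z$ with $\lambda(F)=0$ and $\lambda(w)=1$.

Put $b'=b_0+w$. We have $q'(b')=q(b)$ and $H'=\ker\lambda\oplus\Z b'$. As $A'$ is a direct summand of $H'$ contained in $\ker\lambda$, it is a direct summand of $\ker\lambda$. Hence $A'\oplus\Z b'$ is a direct summand of $H'$, and we set $\theta(b)=b'$.
\end{proof}

\section{The classification theorem for minimal homeomorphisms}\label{s:homeos}

\begin{proof}[Proof of Theorem~A]
One implication is Lemma~\ref{l:easy}. For the other, we replace $\varphi$ by a conjugate and assume that $M(\varphi)=M(\psi)=M$. Choose $Y$ for $\varphi$ and $Z$ for $\psi$ as in Proposition~\ref{p:free}. The maps $q_Y$ and $q_Z$ have the same image, namely the torsion-free group
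\[D=\Big\{\mu\mapsto\int f\,d\mu \ :\ f\in C(X,\Z)\Big\}\le\R^M .\]
Both send $[X]$ to the constant function $1$, and their kernels have infinite rank by Lemma~\ref{l:rank}. So Lemma~\ref{l:erdos} gives an isomorphism $\theta\colon H_Y\to H_Z$ satisfying \eqref{e:theta}. Since $Y$ and $Z$ are Cantor sets, Corollary~\ref{c:glue} applies with $Y_0=Y$ and $Z_0=Z$. The two relations in its conclusion are $R_\varphi$ and $R_\psi$.
\end{proof}

\section{The classification theorem for minimal ample groups}\label{s:ample}

We reduce Theorem~B to Theorem~A by two known arguments. The first is the Vershik map construction (see \cite{HPS} and \cite[Theorem~4.8]{GPS04}).

\begin{lemma}\label{l:vershik}
For any minimal ample group $\Gamma$, there are a minimal homeomorphism $\varphi$ and a point $p$ such that $R_\Gamma$ is the relation $R_{\{p\}}$ associated with $\varphi$.
\end{lemma}

\begin{proof}
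Let $\Delta\le\Gamma$ be finite. Call a clopen partition \emph{$\Delta$-adapted} if $\Delta$ permutes its atoms, and any element of $\Delta$ that maps an atom to itself fixes it pointwise. The \emph{columns} of such a partition are the $\Delta$-orbits of atoms. Since fixed point sets are clopen, there is $\varepsilon>0$ such that $d(x,\gamma(x))>\varepsilon$ whenever $\gamma\in\Delta$ and $\gamma(x)\ne x$. So the join of the $\Delta$-translates of any clopen partition with atoms of diameter less than $\varepsilon$ is $\Delta$-adapted.

Fix points $p,p'$ in different $\Gamma$-orbits. In any $\Delta$-adapted partition with small enough atoms, they lie in different columns. We choose inductively finite groups $\Delta_n$ increasing to $\Gamma$, and $\Delta_n$-adapted partitions $\mcQ_n$, each finer than the previous one, whose atoms have diameters tending to $0$ uniformly. We require that the atoms $P_n\ni p$ and $P_n'\ni p'$ of $\mcQ_n$ lie in different columns, and that the $\Delta_{n+1}$-translates of $P_n$ cover $X$, as do those of $P'_n$. The last condition can be met by minimality and compactness.

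Next we order each column linearly, so that $P_n$ comes first in its column and $P'_n$ comes last in its column. For $n=0$ any such orders will do. A column of $\mcQ_{n+1}$ is a disjoint union of $\Delta_n$-orbits of atoms, which we call \emph{slices}. Each slice has exactly one atom inside each atom of some column of $\mcQ_n$, and inherits the order of that column. By the covering condition, each column of $\mcQ_{n+1}$ has a slice that begins inside $P_n$ and a different slice that ends inside $P'_n$. Concatenate its slices, starting with one of the first kind and finishing with one of the second kind. In the column of $p$ start with the slice containing $p$, and in the column of $p'$ finish with the slice containing $p'$.

Let $\varphi_n$ send each atom of $\mcQ_n$ that is not last in its column onto the next one, by an element of $\Delta_n$. This map is well defined because $\mcQ_n$ is adapted. Its graph generates $R_{\Delta_n}$, and $\varphi_{n+1}$ extends it. All first atoms of $\mcQ_{n+1}$ lie in $P_n$ and all last atoms lie in $P'_n$. Hence the union of the $\varphi_n$ is a homeomorphism from $X\setminus\{p'\}$ onto $X\setminus\{p\}$. Setting $\varphi(p')=p$ extends it to a homeomorphism $\varphi$ of $X$. The pairs $(\varphi^{-1}(x),x)$ with $x\ne p$ generate $R_\Gamma$. So every $\varphi$-orbit contains a $\Gamma$-orbit, $\varphi$ is minimal, and $R_{\{p\}}=R_\Gamma$.
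\end{proof}

The second is the ``Hilbert hotel'' argument of Giordano, Putnam and Skau in its simplest form (compare \cite{Put18} and \cite[Section~5]{Mel}).

\begin{lemma}\label{l:hotel}
For any minimal homeomorphism $\varphi$ and any $p\in X$, the relations $R_{\{p\}}$ and $R_\varphi$ are isomorphic.
\end{lemma}

\begin{proof}
Choose a convergent sequence $y_n\to y_\infty$ with $y_0=p$, such that the points $y_n$, $0\le n\le\infty$, lie in distinct orbits. They form a sparse set $Y$, which is homeomorphic to its closed subset $Y\setminus\{p\}$. Apply Corollary~\ref{c:glue} with $\psi=\varphi$, $Z=Y$, $\theta=\id$, $Y_0=Y\setminus\{p\}$ and $Z_0=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
One implication is again Lemma~\ref{l:easy}. Conversely, by Lemmas~\ref{l:vershik} and~\ref{l:hotel}, there are minimal homeomorphisms $\varphi,\psi$ and $g_1,g_2\in\Homeo(X)$ with $g_1(R_\Gamma)=R_\varphi$ and $g_2(R_\Lambda)=R_\psi$. If $g_*M(\Gamma)=M(\Lambda)$, then Lemma~\ref{l:easy} gives $(g_2gg_1^{-1})_*M(\varphi)=M(\psi)$. By Theorem~A, $R_\varphi$ and $R_\psi$ are isomorphic, hence so are $R_\Gamma$ and $R_\Lambda$.
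\end{proof}

\end{document}
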